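\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}

\title[Sharp domain monotonicity]{Sharp domain monotonicity for the Neumann eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, in every dimension, the best constant up to which all Neumann eigenvalues of convex domains are monotone under inclusion. For the $k$th eigenvalue alone in dimension $n$, the best constant is shown to be of order $n^2/\log^2(1+\min\{k,n\})$. As $k\to\infty$ it tends to $1$ in the plane and in no higher dimension, which answers a question of Freitas and Kennedy.
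\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, and write $0=\lambda_0^N(\Omega)<\lambda_1^N(\Omega)\leq\lambda_2^N(\Omega)\leq\cdots$ for the Neumann spectrum of a bounded convex domain $\Omega\subseteq\R^n$. No smoothness of the boundary is assumed. We denote by $j_n:=j_{\frac n2-1,1}$ the first positive zero of the Bessel function $J_{\frac n2-1}$. Our main result is the following.

\begin{thm}\label{main}
If $\Omega\subseteq\Omega'$ are bounded convex domains in $\R^n$, then
\begin{equation}\label{eq:main}
\lambda_k^N(\Omega')\leq\frac{4j_n^2}{\pi^2}\,\lambda_k^N(\Omega)\qquad\text{for all }k\geq1.
\end{equation}
For every $n$, the constant is the smallest one with this property.
\end{thm}

The optimality comes from a known example.

\begin{ex}[{\cite{Kr}, \cite[Section 2]{FK}}]\label{cone}
Let $\Omega'$ be a double cone with an axis of length $1$. As its opening angle tends to $0$, $\lambda_1^N(\Omega')$ tends to $4j_n^2$. Thin boxes $\Omega\subseteq\Omega'$ approaching the axis satisfy $\lambda_k^N(\Omega)\to\pi^2k^2$.
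\end{ex}

An inequality of this type with a constant independent of $k$ was first proved by Funano \cite{F2}, who removed a factor $\log^2k$ from his earlier result \cite{F1} and obtained the constant $(92n)^2$. Freitas and Kennedy \cite{FK} proved the case $k=1$ of \eqref{eq:main} by combining the diameter bounds of Payne--Weinberger \cite{PW} and Kr\"oger \cite{Kr}. For general $k$ the best earlier constant that we know of is $16j_n^2/\pi^2$, due to Filonov and reported in \cite[Section 3]{FK}. Since $n^2/4\leq j_n^2\leq n(n+4)/2$, Theorem \ref{main} also shows that the best replacement for the number $92^2$ in Funano's theorem, over all $n\geq2$, is $j_{0,1}^2/\pi^2=0.5859\ldots$.

We next ask how much can be gained for an individual eigenvalue. Put
\[
C(k,n):=\sup\frac{\lambda_k^N(\Omega')}{\lambda_k^N(\Omega)},
\]
where the supremum is over all bounded convex domains $\Omega\subseteq\Omega'$ in $\R^n$. This is $1/\alpha_{k,n}$ in the notation of \cite{FK}, and Theorem \ref{main} says that $C(k,n)\leq C(1,n)$. We determine its order in both variables at once.

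\begin{thm}\label{order}
There are universal constants $c_1,c_2>0$ such that for all $k\geq1$ and $n\geq2$,
\[
\frac{c_1n^2}{\log^2(1+\min\{k,n\})}\leq C(k,n)\leq\frac{c_2n^2}{\log^2(1+\min\{k,n\})}.
\]
\end{thm}

For a fixed pair of domains, the Weyl law restores monotonicity in the limit $k\to\infty$. Freitas and Kennedy asked whether this happens uniformly, that is, whether $C(k,n)\to1$ for each fixed $n$. Theorem \ref{order} rules this out for large $n$, and the complete answer is as follows.

\begin{thm}\label{limit}
We have $\lim_{k\to\infty}C(k,2)=1$. If $n\geq3$, then $C(k,n)\geq16/9$ for every $k\geq1$.
\end{thm}

In \cite[Section 3]{FK} lower bounds for $C(k,n)$ are obtained by collapsing both domains to a segment, and are mentioned as candidates for the true values. They tend to $1$ as $k\to\infty$, so they are not the true values when $n\geq3$ and $k$ is large. We do not determine $C(k,n)$ exactly for $k\geq2$.

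The proof of Theorem \ref{main} also works under nonnegative Ricci curvature, and it yields a Payne--Weinberger inequality for coverings by arbitrary sets. These results are in Section \ref{sec:riem}.

\section{Preliminaries}

We use the counting function
\[
\cN(\Omega,\lambda):=\#\{i\geq0\mid\lambda_i^N(\Omega)\leq\lambda\}.
\]
Thus $\lambda_k^N(\Omega)\leq\lambda$ if and only if $\cN(\Omega,\lambda)>k$. If $\Omega$ is divided, up to a null set, into finitely many convex domains $\Omega_i$, the min-max principle gives
\begin{equation}\label{bracket}
\cN(\Omega,\lambda)\leq\sum_i\cN(\Omega_i,\lambda).
\end{equation}

We shall quote three results. In each of them $\Omega\subseteq\R^n$ is a bounded convex domain and $\mu$ is the normalized Lebesgue measure on $\Omega$. The first is the Payne--Weinberger inequality together with its one-dimensional form.

\begin{prop}[{\cite{PW,Be,FNT}}]\label{PW}
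We have $\lambda_1^N(\Omega)\geq\pi^2/(\diam\Omega)^2$. If $w$ is a positive log-concave function on an interval $A$ of length $D<\infty$, and $v$ is a Lipschitz function with $\int_Avw=0$, then
\[
\int_Av^2w\leq\frac{D^2}{\pi^2}\int_A(v')^2w.
\]
\end{prop}

The second is Klartag's needle decomposition with a guiding function.

\begin{prop}[{\cite[Theorems 1.2 and 1.5]{Kl}}]\label{needle}
Let $h\in L^1(\mu)$ satisfy $\int h\,d\mu=0$, and let $g$ be any maximizer of $\int hg\,d\mu$ among the $1$-Lipschitz functions on $\Omega$. Then there is a disintegration $\mu=\int\mu_I\,d\nu(I)$ such that for $\nu$-almost every $I$ we have $\int h\,d\mu_I=0$ and one of the following holds.
\begin{enumerate}
\item $\mu_I$ is supported at a single point.
\item $\mu_I$ is the image of a measure with a positive log-concave density on an open interval $A$ under a unit speed minimizing geodesic $\gamma:A\to\Omega$, and $g(\gamma(t))=t$ for all $t\in A$.
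\end{enumerate}
The same is true if $\Omega$ is a bounded, geodesically convex Riemannian manifold of finite volume, of dimension at least two and of nonnegative Ricci curvature.
\end{prop}

The third is Wang's dimension-free Harnack inequality. It is needed only for Theorem \ref{order}.

\begin{prop}[{\cite{W1}, see also \cite[Theorem 1.1]{W2}}]\label{harnack}
Suppose that $\partial\Omega$ is smooth, and let $P_t=e^{t\Delta}$ be the Neumann heat semigroup. For bounded measurable $f$, $t>0$ and $x,y\in\Omega$,
\[
(P_tf(x))^2\leq P_t(f^2)(y)\exp\Big(\frac{|x-y|^2}{2t}\Big).
\]
\end{prop}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The argument of \cite{F2} compares both eigenvalues with the size of a maximal separated set. Passing from a packing to a covering costs a factor $2$ in length, and hence a factor $4$ in the eigenvalue. We avoid this loss by replacing separated sets with spheres of Lipschitz functions.

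For $r>0$ let
\begin{align*}
K_r(\Omega)&:=\{g:\overline\Omega\to\R\mid g\text{ is $1$-Lipschitz and }\|g\|_\infty\leq r\},\\
S_r(\Omega)&:=\{g\in K_r(\Omega)\mid\|g\|_\infty=r\},
\end{align*}
both with the uniform topology. Define
\[
r_k(\Omega):=\sup\{r>0\mid\text{there is an odd continuous map }\Sph^k\to S_r(\Omega)\}.
\]
Min-max quantities of this kind occur in Gromov's nonlinear spectra \cite{G} and in the eigenvalue problem for the $\infty$-Laplacian \cite{JL}. The theorem rests on the following two-sided estimate.

\begin{lem}\label{key}
For bounded convex domains $\Omega\subseteq\Omega'$ in $\R^n$ and $k\geq1$,
\[
\frac{\pi}{2\sqrt{\lambda_k^N(\Omega)}}\leq r_k(\Omega)\leq\frac{j_n}{\sqrt{\lambda_k^N(\Omega')}}.
\]
\end{lem}

Each of the two inequalities needs one auxiliary lemma. In this section $\|\cdot\|$ is the norm of $L^2(\Omega,\mu)$.

\begin{lem}\label{potential}
Let $h$ be a Lipschitz function on $\Omega$ with $\int h\,d\mu=0$. Suppose that some $g\in K_r(\Omega)$ maximizes $\int hg\,d\mu$ among all $1$-Lipschitz functions. Then $\|h\|\leq\frac{2r}{\pi}\|\nabla h\|$.
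\end{lem}

\begin{proof}
Take the disintegration of Proposition \ref{needle}. For almost every $I$ the function $h$ is differentiable $\mu_I$-almost everywhere. We claim that
\[
\int h^2\,d\mu_I\leq\frac{4r^2}{\pi^2}\int|\nabla h|^2\,d\mu_I.
\]
In case (1) the left-hand side vanishes, because $\int h\,d\mu_I=0$. In case (2) the identity $g(\gamma(t))=t$ forces $A\subseteq[-r,r]$, and we apply Proposition \ref{PW} to $h\circ\gamma$. Integrating with respect to $\nu$ proves the lemma.
\end{proof}

Given $\rho>0$, put $\Lambda_\rho:=(j_n/\rho)^2$. Let $\varphi$ be the radial profile of the first Dirichlet eigenfunction of a ball of radius $\rho$ in $\R^n$, normalized by $\varphi(0)=1$ and extended by zero to $[\rho,\infty)$. It is Lipschitz and nonincreasing, and
\[
\varphi''+\frac{n-1}{t}\varphi'=-\Lambda_\rho\varphi\quad\text{on }(0,\rho).
\]
Its use as a test function goes back to Cheng \cite{Ch}. We need to allow the supports of its translates to overlap.

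\begin{lem}\label{envelope}
Let $\{y_\alpha\}$ be any family of points of $\Omega'$ and $\{a_\alpha\}$ a bounded family of nonnegative numbers. Then $U(x):=\sup_\alpha a_\alpha\varphi(|x-y_\alpha|)$ is Lipschitz and
\[
\int_{\Omega'}|\nabla U|^2\leq\Lambda_\rho\int_{\Omega'}U^2.
\]
\end{lem}

\begin{proof}
Call a Lipschitz function $u\geq0$ on $\Omega'$ a \emph{subsolution} if
\begin{equation}\label{sub}
\int_{\Omega'}\nabla u\cdot\nabla\psi\leq\Lambda_\rho\int_{\Omega'}u\psi\quad\text{for all Lipschitz }\psi\geq0.
\end{equation}
No boundary condition is imposed on $\psi$.

First, $\varphi(|\cdot-y|)$ is a subsolution for each $y\in\Omega'$. By convexity, each ray from $y$ meets $\Omega'\cap B(y,\rho)$ in an interval $[0,\tau)$. Along the ray, with $J(t):=t^{n-1}$, we have
\begin{equation}\label{ray}
\begin{split}
\int_0^\tau\varphi'\,\partial_t\psi\,J\,dt
&=(\varphi'\psi J)(\tau-)-\int_0^\tau\Big(\varphi''+\frac{J'}{J}\varphi'\Big)\psi J\,dt\\
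&\leq\Lambda_\rho\int_0^\tau\varphi\psi J\,dt,
\end{split}
\end{equation}
since $\varphi'\leq0$. Integration over the directions gives \eqref{sub}.

Second, the maximum of two subsolutions $u,v$ is a subsolution. We recall the standard argument. Let $\chi:=\min\{1,(u-v)_+/\varepsilon\}$. Test $u$ with $\chi\psi$ and $v$ with $(1-\chi)\psi$, and add. After dropping the nonnegative term $\int\psi\,\nabla(u-v)\cdot\nabla\chi$ from the left-hand side we get
\[
\int_{\Omega'}\big(\chi\nabla u+(1-\chi)\nabla v\big)\cdot\nabla\psi\leq\Lambda_\rho\int_{\Omega'}\big(\chi u+(1-\chi)v\big)\psi.
\]
As $\varepsilon\to0$ this becomes \eqref{sub} for $\max\{u,v\}$.

Finally, since $C(\overline{\Omega'})$ is separable, $U$ is the supremum of a countable subfamily. The maximum $U_l$ of its first $l$ members is a subsolution, and the choice $\psi=U_l$ gives $\int|\nabla U_l|^2\leq\Lambda_\rho\int U_l^2$. The functions $U_l$ are uniformly bounded and uniformly Lipschitz, and they increase to $U$. They therefore converge to $U$ strongly in $L^2$ and weakly in $H^1$, and the inequality passes to the limit.
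\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We begin with the left inequality. Let $0<r<\pi/(2\sqrt{\lambda_k^N(\Omega)})$, and choose $\Lambda>\lambda_k^N(\Omega)$ with $2r\sqrt\Lambda<\pi$. Lipschitz functions are dense in $H^1(\Omega)$, so there is a $(k+1)$-dimensional space $V$ of Lipschitz functions on which $\|\nabla f\|\leq\sqrt\Lambda\|f\|$. Take $R$ so large that
\begin{equation}\label{R}
R-r>\frac{2r}{\pi}(\sqrt\Lambda R+1),
\end{equation}
and consider the $k$-sphere $\Sigma:=\{f\in V\mid\|f\|=R\}$.

The set $K_r(\Omega)$ is convex, symmetric and compact. By compactness its uniform topology agrees with its $L^2$ topology. Hence the nearest point projection $\Pi:L^2(\Omega,\mu)\to K_r(\Omega)$ is odd, and is continuous for the uniform topology on the target. It suffices to show that $\Pi(\Sigma)\subseteq S_r(\Omega)$.

Let $f\in\Sigma$, $g:=\Pi f$ and $h:=f-g$. The projection satisfies
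\begin{equation}\label{VI}
\int h(v-g)\,d\mu\leq0
\end{equation}
for all $v\in K_r(\Omega)$. Suppose that $\|g\|_\infty<r$. If $v$ is an arbitrary $1$-Lipschitz function, then $g+\varepsilon(v-g)\in K_r(\Omega)$ for small $\varepsilon>0$, so \eqref{VI} holds for this $v$ as well. The choices $v=g\pm1$ give $\int h\,d\mu=0$. Thus Lemma \ref{potential} applies, and
\[
R-r\leq\|h\|\leq\frac{2r}{\pi}\|\nabla h\|\leq\frac{2r}{\pi}(\sqrt\Lambda R+1).
\]
This contradicts \eqref{R}. Therefore $g\in S_r(\Omega)$, and $r_k(\Omega)\geq r$.

For the right inequality, let $G:\Sph^k\to S_r(\Omega)$ be odd and continuous, and let $0<\rho<r$. For $g\in S_r(\Omega)$ define functions on $\Omega'$ by
\begin{equation}\label{Ug}
U_g(x):=\sup_{y\in\Omega}\,(g(y)-\rho)_+\,\varphi(|x-y|),\qquad E_g:=U_g-U_{-g}.
\end{equation}
The map $g\mapsto E_g$ is odd. It is continuous, as $\|U_g-U_{\tilde g}\|_\infty\leq\|g-\tilde g\|_\infty$.

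If $U_g$ and $U_{-g}$ were both positive at a point $x$, there would be $y,z\in\Omega\cap B(x,\rho)$ with
\[
g(y)-g(z)>2\rho>|y-z|,
\]
which is impossible. So $U_g$ and $U_{-g}$ are the positive and negative parts of $E_g$. Since $\|g\|_\infty>\rho$, they do not both vanish identically. By Lemma \ref{envelope}, $E_g$ is a nonzero function whose Rayleigh quotient on $\Omega'$ is at most $\Lambda_\rho$.

Let $\phi_0,\dots,\phi_{k-1}$ be the first $k$ Neumann eigenfunctions of $\Omega'$. By the Borsuk--Ulam theorem the odd continuous map
\[
\Sph^k\ni\xi\longmapsto\Big(\int_{\Omega'}E_{G(\xi)}\,\phi_i\Big)_{i=0}^{k-1}\in\R^k
\]
has a zero. It follows that $\lambda_k^N(\Omega')\leq(j_n/\rho)^2$. We let $\rho\to r$ and take the supremum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Comparing the two ends of Lemma \ref{key} gives \eqref{eq:main}. Example \ref{cone} with $k=1$ shows that the constant cannot be lowered.
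\end{proof}

\section{Proof of Theorem \ref{order}}

Both inequalities depend on the next lemma, in which the dimension does not appear. Its proof is the usual passage from a Harnack inequality to a bound on the heat trace.

\begin{lem}\label{count}
For every bounded convex domain $\Omega$ and every $\lambda>0$,
\[
\cN(\Omega,\lambda)\leq\exp\big(2\sqrt\lambda\,\diam\Omega\big).
\]
\end{lem}

\begin{proof}
Let $D:=\diam\Omega$, and assume first that $\partial\Omega$ is smooth. Integrating Proposition \ref{harnack} in $y$ gives $(P_tf(x))^2\leq e^{D^2/(2t)}\int f^2\,d\mu$. Let $\phi_i$ run over an $L^2(\mu)$-orthonormal basis of eigenfunctions with eigenvalues at most $\lambda$, and set $s:=\sum_i\phi_i^2$. For fixed $x$, the function $f:=\sum_i\phi_i(x)\phi_i$ satisfies $P_tf(x)\geq e^{-\lambda t}s(x)$ and $\int f^2\,d\mu=s(x)$. Hence
\[
s(x)\leq\exp\Big(2\lambda t+\frac{D^2}{2t}\Big).
\]
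We take $t=D/(2\sqrt\lambda)$ and use $\int s\,d\mu=\cN(\Omega,\lambda)$.

The assertion for all $\lambda$ is equivalent to $\lambda_i^N(\Omega)\geq\log^2(i+1)/(4D^2)$ for all $i$. A general $\Omega$ is exhausted by smooth convex domains $\Omega_l$, and restricting the eigenfunctions of $\Omega$ shows that $\limsup_l\lambda_i^N(\Omega_l)\leq\lambda_i^N(\Omega)$. This gives the general case.
\end{proof}

For the upper bound we strengthen \cite[Lemma 3.1]{F2}: each ball of a packing carries $n$ test functions instead of one.

\begin{lem}\label{shells}
Suppose that a bounded convex domain $\Omega'\subseteq\R^n$ contains $l\geq2$ points at mutual distances at least $2r$. Then
\[
\lambda_{ln-1}^N(\Omega')\leq\Big(\frac{16\pi n}{r}\Big)^2.
\]
\end{lem}

\begin{proof}
Take one of the points as the origin, and let $\sigma(t)$ be the spherical measure of $\{\xi\in\Sph^{n-1}\mid t\xi\in\Omega'\}$. By convexity $\sigma$ is nonincreasing, and there is $z\in\Omega'$ with $|z|=2r$. In particular $\sigma(r)>0$. The map $x\mapsto(x+2z)/3$ sends $\Omega'\cap B(0,r/2)$ into $\Omega'\cap\{r<|x|<3r/2\}$. Comparing volumes, we find
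\[
3^{-n}\sigma(r/2)(r/2)^n\leq\sigma(r)(3r/2)^n,
\]
that is, $\sigma(r/2)\leq9^n\sigma(r)$.

Divide $[r/2,r]$ into $2n$ intervals $[a,a+h]$ of length $h=r/(4n)$. The ratios $\sigma(a)/\sigma(a+h)$ are at least $1$ and their product is at most $9^n$, so at least $n$ of them are at most $9$. On each of these intervals the radial density $\sigma(t)t^{n-1}$ varies by a factor of at most $9(1+\frac1{2n})^{n-1}<16$. The function equal to $\sin(\pi(|x|-a)/h)$ for $a\leq|x|\leq a+h$, and to zero elsewhere, thus has Rayleigh quotient at most $16\pi^2/h^2$ on $\Omega'$.

Doing this at all $l$ points gives $ln$ such functions, no two of which are nonzero at the same point. The min-max principle finishes the proof.
\end{proof}

For the lower bound we replace the axis of the double cone by an $m$-dimensional ball.

\begin{lem}\label{lens}
Let $m\geq1$ and $p>2m$ be integers, let $\varepsilon:=m/p$, and set
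\[
W:=\{(x,y)\in\R^m\times\R^p\mid|x|+|y|/\varepsilon<1\}.
\]
Then $\cN(W,p^2/64)\leq e^{9m}$.
\end{lem}

\begin{proof}
The convex domain $W_0:=W\cap\{|x|<2\varepsilon\}$ has diameter at most $2\sqrt5\,\varepsilon$, so Lemma \ref{count} gives $\cN(W_0,p^2)\leq e^{4\sqrt5\,m}\leq e^{9m}$. We shall prove that $\cN(W,p^2/64)\leq\cN(W_0,p^2)$.

On the unit ball of $\R^m$ put $w(x):=(1-|x|)^p$ and $F(x):=x/\max\{|x|,2\varepsilon\}$. Then $|F|\leq1$ and $\dive F\leq m/(2\varepsilon)=p/2$. Moreover $F\cdot\nabla w\leq0$ everywhere, and $F\cdot\nabla w\leq-pw$ where $|x|\geq2\varepsilon$. Thus
\[
\dive(wF)\leq\Big(-\frac p2+p\,\mathbf 1_{\{|x|<2\varepsilon\}}\Big)w.
\]
Since $w$ vanishes on the unit sphere, integration by parts shows that every Lipschitz function $v$ satisfies
\[
\frac p2\int v^2w\leq p\int_{|x|<2\varepsilon}v^2w+2\int|v||\nabla v|w.
\]
Let $u$ be Lipschitz on $W$. For $z$ in the unit ball of $\R^p$, apply this to $v(x):=u(x,\varepsilon(1-|x|)z)$, for which $|\nabla v|\leq\sqrt2|\nabla u|$, and integrate in $z$. The change of variables has Jacobian $\varepsilon^pw(x)$, so
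\begin{equation}\label{drift}
\frac p2\int_Wu^2\leq p\int_{W_0}u^2+2\sqrt2\int_W|u||\nabla u|.
\end{equation}
By density this holds for all $u\in H^1(W)$.

Suppose that $\cN(W,p^2/64)>\cN(W_0,p^2)$. Then there is $u$ with $\int_Wu^2=1$ and $\int_W|\nabla u|^2\leq p^2/64$ whose restriction to $W_0$ is orthogonal to all eigenfunctions of $W_0$ with eigenvalues at most $p^2$. It satisfies $\int_{W_0}u^2\leq p^{-2}\int_{W_0}|\nabla u|^2\leq1/64$. Now \eqref{drift} gives $\frac12\leq\frac1{64}+\frac{\sqrt2}{4}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Put $\kappa:=\min\{k,n\}$.

\emph{The upper bound.} If $\kappa=1$, it follows from Theorem \ref{main}. Let $\kappa\geq2$, let $\Omega\subseteq\Omega'$, and set
\[
\lambda:=\lambda_k^N(\Omega),\qquad\delta:=\frac{\log\kappa}{4\sqrt\lambda}.
\]
Following \cite{F2}, take a maximal subset of $\Omega$ with mutual distances at least $\delta$, and let $l$ be its cardinality. Its Voronoi cells in $\Omega$ are convex and have diameters at most $2\delta$. By \eqref{bracket} and Lemma \ref{count},
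\[
k+1\leq\cN(\Omega,\lambda)\leq le^{4\delta\sqrt\lambda}=l\kappa.
\]
From $\kappa\leq k$ we get $l\geq2$, and from $\kappa\leq n$ we get $ln-1\geq k$. Lemma \ref{shells} with $r=\delta/2$ now yields
\[
\lambda_k^N(\Omega')\leq\Big(\frac{128\pi n}{\log\kappa}\Big)^2\lambda_k^N(\Omega),
\]
and $\log\kappa\geq\frac12\log(1+\kappa)$.

\emph{The lower bound.} If $n<e^{10}$, the trivial bound $C(k,n)\geq1$ is enough. If $k<e^{10}$, we use Example \ref{cone}, which gives $C(k,n)\geq4j_n^2/(\pi k)^2\geq n^2/(\pi k)^2$. So assume that $\kappa\geq e^{10}$, and set
\[
m:=\Big\lfloor\frac{\log\kappa}{10}\Big\rfloor,\qquad p:=n-m-1,\qquad L:=\frac{4\pi ke^{-9m}}{p}.
\]
Then $m\geq1$, $e^{10m}\leq\kappa<e^{20m}$ and $p\geq n/2>2m$. With $W$ as in Lemma \ref{lens}, let $\Omega':=W\times(0,L)\subseteq\R^n$. Separation of variables gives
\[
\cN(\Omega',p^2/64)\leq e^{9m}\Big(1+\frac{Lp}{8\pi}\Big)=e^{9m}+\frac k2\leq k.
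\]
Hence $\lambda_k^N(\Omega')>p^2/64\geq n^2/256$.

Let $Q\subseteq\R^m$ be the open cube of side $1/\sqrt m$ and $B\subseteq\R^p$ the open ball of radius $\varepsilon/2$, both centered at the origin. Then $\Omega:=Q\times B\times(0,L)$ is contained in $\Omega'$. Put $q:=\lceil e^{29}\rceil$. The cube $Q$ has at least $q^m$ Neumann eigenvalues not exceeding $\pi^2m^2(q-1)^2$. The number of Neumann eigenvalues of $(0,L)$ not exceeding $1$ is at least
\[
\max\{1,L/\pi\}\geq e^{-9m}\max\{1,k/n\}=e^{-9m}k/\kappa>e^{-29m}k.
\]
Therefore $\cN(\Omega,\pi^2q^2m^2)>k$, and we conclude that
\[
C(k,n)\geq\frac{n^2}{256\pi^2q^2m^2}\geq\frac{n^2}{256\pi^2q^2\log^2(1+\kappa)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{limit}}

\begin{proof}[Proof for $n\geq3$]
The box $\Omega':=(0,1)^{n-1}\times(0,k)$ has $\lambda_k^N(\Omega')=\pi^2$. For $b<\sqrt2$ let $R\subseteq(0,1)^2$ be a thin rectangle of length $b$ along a diagonal, and put $\Omega:=R\times(0,1)^{n-3}\times(0,k)$. The spectrum of $\Omega$ contains, with multiplicity, the numbers
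\[
\frac{\pi^2i^2}{k^2}\quad\Big(0\leq i\leq\frac{3k}4\Big),\qquad
\frac{\pi^2}{b^2}+\frac{\pi^2i^2}{k^2}\quad\Big(0\leq i\leq\frac k4\Big),
\]
where $i$ is an integer. There are more than $k$ of them, so $\lambda_k^N(\Omega)\leq\pi^2(b^{-2}+\frac1{16})$. Letting $b\to\sqrt2$ gives $C(k,n)\geq16/9$.
\end{proof}

This example exploits the failure of monotonicity in the cross-section. In the plane the cross-sections are intervals, for which monotonicity is true, and the proof below is based on this fact.

\begin{proof}[Proof for $n=2$]
Fix a large integer $\ell$. Let $\Omega\subseteq\Omega'\subseteq\R^2$ be scaled so that $\lambda_k^N(\Omega)=1$. Since $C(k,2)\geq1$, it suffices to show that
\begin{equation}\label{goal}
\cN(\Omega',1+c/\ell)\geq\cN(\Omega,1)
\end{equation}
with a universal constant $c$, as soon as $k$ exceeds a number depending only on $\ell$. We use the following facts.
\begin{enumerate}
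\item[(a)] A convex domain $G$ contained in a rectangle with integer sides $a,b$ satisfies $\cN(G,1)\leq ab$.
\item[(b)] A square $Q$ of side $\ell$ has at least $\cN(Q,1)+1$ Dirichlet eigenvalues not exceeding $(1+3\pi/\ell)^2$.
\item[(c)] Let $R=(0,\ell)\times(0,h)$ and $s>0$. With the Dirichlet condition on the vertical sides and the Neumann condition on the horizontal sides, $R$ has at least $\cN(R,s^2)+1$ eigenvalues not exceeding $(s+2\pi/\ell)^2$.
\end{enumerate}
For (a), cut the rectangle into unit squares and use \eqref{bracket} and Proposition \ref{PW}. For (b) and (c), label the Neumann eigenvalues being counted by pairs $(i,j)$ of nonnegative integers as usual, and let $i_0$ be the largest first index that occurs. In (b) use the pairs $(i+1,j+1)$ together with $(i_0+2,1)$. In (c) use the pairs $(i+1,j)$ together with $(i_0+2,0)$.

Let $\rho$ be the inradius of $\Omega'$ and $P$ its perimeter.

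\emph{Case 1: $\rho\geq16\ell^3$.} Tile the plane by squares of side $\ell$. Let $A$ be the number of open squares contained in $\Omega'$, and $B$ the number of those that meet $\Omega$ without being contained in it. The perimeter of $\Omega$ is at most $P$, and $P\geq2\pi\rho$. So the $\sqrt2\ell$-neighborhood of each of $\partial\Omega$ and $\partial\Omega'$ has area at most $2\sqrt2\ell P+2\pi\ell^2\leq4\ell P$. As $\vol\Omega'\geq\rho P/2$, we obtain
\[
B\ell^2\leq4\ell P,\qquad A\ell^2\geq8\ell^3P-4\ell P\geq4\ell^3P,
\]
and hence $B\ell^2\leq A$. By \eqref{bracket}, (a), (b) and the min-max principle,
\begin{align*}
\cN(\Omega,1)&\leq A\,\cN(Q,1)+B\ell^2\\
&\leq A\big(\cN(Q,1)+1\big)\leq\cN\big(\Omega',(1+3\pi/\ell)^2\big).
\end{align*}

\emph{Case 2: $\rho<16\ell^3$.} By Blaschke's inequality the width of $\Omega'$ is at most $3\rho$. We may thus assume that $\Omega'\subseteq\R\times(0,H)$ with $H:=48\ell^3$, and that the projection of $\Omega$ to the first axis is $(0,D)$. By (a) we have $k+1\leq(D+1)H$.

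For $G\in\{\Omega,\Omega'\}$, write the part of $G$ above $(0,D)$ as
\[
\{(x,y)\mid 0<x<D,\ b_G(x)<y<b_G(x)+h_G(x)\}.
\]
Here $b_G$ is convex, $b_G+h_G$ is concave, and both take values in $[0,H]$. The function $h_G$ is positive and concave, and $h_\Omega\leq h_{\Omega'}$. Put $T:=H\ell$. Almost everywhere on $(T,D-T)$ we then have
\begin{equation}\label{slopes}
|b_G'|\leq\frac1\ell,\qquad|(b_G+h_G)'|\leq\frac1\ell,\qquad|(\log h_G)'|\leq\frac1T\leq\frac1{\ell^2}.
\end{equation}

Starting at $T$, mark off $l:=\lfloor(D-2T)/\ell\rfloor$ consecutive intervals of length $\ell$. If $k$ is large in terms of $\ell$, then $l\geq(2T+\ell)H$. Let $I$ be one of these intervals and $x_I$ its midpoint. The map
\[
(x,y)\longmapsto\Big(x,\ b_G(x)+\frac{h_G(x)}{h_G(x_I)}\,y\Big)
\]
sends the rectangle $R_G:=I\times(0,h_G(x_I))$ onto $G_I:=G\cap(I\times\R)$, and vertical sides to vertical sides. By \eqref{slopes} its differential is within $O(1/\ell)$ of the identity. So the map and its inverse change Rayleigh quotients by a factor of at most $s^2$, where $s=1+c_0/\ell$ and $c_0$ is universal. Since $h_\Omega(x_I)\leq h_{\Omega'}(x_I)$, it follows that
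\[
\cN(\Omega_I,1)\leq\cN(R_\Omega,s^2)\leq\cN(R_{\Omega'},s^2).
\]
By (c), $H^1(\Omega'_I)$ has a subspace of dimension $\cN(\Omega_I,1)+1$ whose elements vanish on the vertical sides and have Rayleigh quotients at most $s^2(s+2\pi/\ell)^2$. Extending them by zero to $\Omega'$ and summing over $I$, we get
\[
\cN\big(\Omega',s^2(s+2\pi/\ell)^2\big)\geq\sum_I\cN(\Omega_I,1)+l.
\]
By (a), the two end pieces of $\Omega$ not covered by the $\Omega_I$ have together at most $(2T+\ell)H\leq l$ eigenvalues not exceeding $1$. Now \eqref{bracket} gives \eqref{goal}.
\end{proof}

\section{Manifolds of nonnegative Ricci curvature}\label{sec:riem}

In this section manifolds are complete, connected and of dimension at least two. A \emph{convex domain} is a bounded domain with Lipschitz boundary that contains every minimizing geodesic between any two of its points. A closed manifold counts as a convex domain in itself. In the following extension of Theorem \ref{main} only the dimension of the larger space matters.

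\begin{thm}\label{riem}
Let $\Omega\subseteq M$ and $\Omega'\subseteq M'$ be convex domains in Riemannian manifolds of nonnegative Ricci curvature, and let $n=\dim M'$. Suppose that there is a map $\iota:\Omega\to\Omega'$, not necessarily continuous, with $d(\iota(y),\iota(z))\geq d(y,z)$ for all $y,z\in\Omega$. Then \eqref{eq:main} holds.
\end{thm}

\begin{proof}
Define $r_k(\Omega)$ with the Riemannian distance. Proposition \ref{needle} covers this setting, so the proof of the left inequality of Lemma \ref{key} is unchanged.

In the proof of Lemma \ref{envelope} we use geodesic polar coordinates at $y\in\Omega'$. Before its cut point, each geodesic from $y$ meets $\Omega'\cap B(y,\rho)$ in an interval $[0,\tau)$. The volume density satisfies $J'/J\leq(n-1)/t$ by the Bishop comparison theorem. As $\varphi'\leq0$, inequality \eqref{ray} remains true, and so does the lemma.

Finally, replace $|x-y|$ by $d(x,\iota(y))$ in \eqref{Ug}. If $\iota(y),\iota(z)\in B(x,\rho)$, then $d(y,z)<2\rho$. So $U_g$ and $U_{-g}$ are still never positive at the same point, and the right inequality of Lemma \ref{key} follows as before.
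\end{proof}

For example, \eqref{eq:main} compares the spectra of any two metrics of nonnegative Ricci curvature on a closed manifold, provided that one dominates the other. The left inequality of Lemma \ref{key} also has a consequence of its own.

\begin{thm}\label{cover}
Let $\Omega$ be a convex domain in a Riemannian manifold of nonnegative Ricci curvature. If $\Omega$ is the union of $k$ arbitrary sets of diameter at most $D$, then $\lambda_k^N(\Omega)\geq\pi^2/D^2$.
\end{thm}

\begin{proof}
Let $A_1,\dots,A_k$ be the sets, which we may take to be nonempty, and let $r>D/2$. For $g\in S_r(\Omega)$ put
\[
F_i(g):=\Big(\sup_{A_i}g-\frac D2\Big)_+-\Big(\sup_{A_i}(-g)-\frac D2\Big)_+.
\]
The two terms are never both positive, since $\diam A_i\leq D$. For some $i$ one of them is positive, since $\|g\|_\infty=r$. Thus $(F_1,\dots,F_k)$ is an odd continuous map from $S_r(\Omega)$ to $\R^k\setminus\{0\}$. The Borsuk--Ulam theorem gives $r_k(\Omega)\leq D/2$, and we apply the left inequality of Lemma \ref{key}.
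\end{proof}

For $k=1$ this is the inequality of Payne--Weinberger \cite{PW} and Zhong--Yang \cite{ZY}, which Klartag \cite{Kl} reproved by needle decomposition. For a partition of a Euclidean domain into convex pieces it follows from \eqref{bracket} and Proposition \ref{PW}, and it is used in that form in \cite{F2}. Theorem \ref{cover} shows that the pieces need be neither convex nor connected.

\end{document}
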